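\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title{\Large On the Complexity of Finding a Closest Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Edelsbrunner's closest embedding problem asks how far a drawing of a
  planar graph has to be moved to make it free of crossings and
  overlaps.  For a polygon, this is its Fr\'echet distance to the set
  of simple polygons.  It is known that one can test in polynomial
  time whether this distance is zero.  We prove the following.
  \begin{inparaenum}[(i)]
  \item Computing the distance is NP-hard, and so is approximating it
    within any constant factor smaller than~$2$.  This holds even for
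    a single polygon, or a single polygonal path, whose vertices lie
    on three horizontal lines.
  \item For arbitrary planar graphs of size $n$, a closest embedding
    can be approximated in polynomial time within a factor of $O(n)$,
    up to an arbitrarily small additive error.
  \end{inparaenum}
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Curves and networks that come from measurement or rounding often have
crossings and overlaps that the real object does not have.  To repair
such a drawing, one would like to remove these defects while moving
every point as little as possible.  Edges may be bent freely for this
purpose.  The task of minimizing the largest displacement is the
\emph{closest embedding problem}; Section~\ref{sec:preliminaries}
defines it precisely.  The problem is due to Edelsbrunner and is
discussed in a survey by A.~Skopenkov~\cite{s-sigp-18}.

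The drawings for which an arbitrarily small displacement suffices are
called \emph{weak embeddings}, and they are well understood.
Minc~\cite{m-esap-97} characterized them for paths and
M.~Skopenkov~\cite{s-aecp-03} for cycles.  Cortese et
al.~\cite{cbpp-ecpg-09} gave a polynomial-time test for closed walks
in plane graphs.  Chang et al.~\cite{cex-dwsp-15} and Akitaya et
al.~\cite{aaet-rwsp-17} gave faster algorithms for polygons.  For
general graphs, the problem was solved by Fulek and
Kyn\v{c}l~\cite{fk-htamg-18} and, more efficiently, by Akitaya, Fulek,
and T\'oth~\cite{aft-rweg-19}.

These results say nothing about the size of the displacement once it
is positive.  Hardness is known if the repaired drawing is subject to
further restrictions, for example if its edges have to be
straight~\cite{g-depgi-95,l-ectip-11}.  To our knowledge, the
complexity of the unrestricted problem has remained open.  We return
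to earlier work in Section~\ref{sec:related-hardness} and
Section~\ref{sec:related-approx}.

\subsection{Contribution \& Outline}

In Section~\ref{sec:hardness} we show that, unless
$\mathrm{P}=\mathrm{NP}$, the closest embedding problem has no
polynomial-time algorithm, and not even an approximation algorithm
with a constant ratio below~$2$.  The instances are single polygons.
The reduction uses two small bumps to force one part of the polygon to
run above another, while all other parts remain free to pass on either
side of them.

In Section~\ref{sec:approximation} we show that the problem can
nevertheless be approximated within a factor that depends only on the
size of the graph, and not on the coordinates.  We cut the plane into
convex faces whose corners stay away from the drawing.  Up to a factor
of $O(n)$, a close embedding then exists if and only if the pieces of
the graph in these faces can be embedded with matching edge orders
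along the cuts.  This condition can be tested efficiently.

\section{Preliminaries}
\label{sec:preliminaries}

Graphs are finite and simple, and we regard them as one-dimensional
complexes.  The \emph{size} $n$ of a graph $G$ is the number of its
vertices plus the number of its edges.  A \emph{drawing} of $G$ is a
map $\varphi\colon G\to\R^2$ that is linear on every edge.  It is
given by rational coordinates for the vertices.  Vertices may coincide
and edges may cross or overlap.  A \emph{polygon} is a drawing of a
cycle and a \emph{polygonal path} is a drawing of a path.

An \emph{embedding} is an injective piecewise linear map $\psi\colon
G\to\R^2$; an edge can have any number of breakpoints.  For a drawing
$\varphi$ of a planar graph, we define
\[
  \|\varphi-\psi\|=\max_{t\in G}|\varphi(t)-\psi(t)|
  \qquad\text{and}\qquad
  \dist(\varphi)=\inf_{\psi}\|\varphi-\psi\|,
\]
where $|\cdot|$ is the Euclidean norm and $\psi$ ranges over all
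embeddings of $G$.  The closest embedding problem asks for
$\dist(\varphi)$, and $\varphi$ is a weak embedding if
$\dist(\varphi)=0$.  The infimum need not be attained.

The value does not change if we admit all injective continuous maps,
as these can be approximated by piecewise linear ones.  Moreover, a
reparameterized embedding is still injective.  For a polygon,
$\dist(\varphi)$ is therefore the Fr\'echet distance from $\varphi$ to
the set of simple closed curves.  Finally, an embedding remains an
embedding if its breakpoints are moved slightly, so we may always
assume it to be in general position.

\section{Folded Polygons}
\label{sec:hardness}

Our hard instances run back and forth along the $x$-axis.  A close
embedding has to stack the resulting layers in some order.  As the
embedding may wiggle, we first show that this order is well defined.

\subsection{Ordering the Layers}

Let $\varphi$ be a polygon or a polygonal path, and let $\psi$ be an
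embedding with $\|\varphi-\psi\|<1$.  We assume that $\psi$ has no
vertical segment and no breakpoint with an integer $x$-coordinate.

Let $p$ and $q$ be integers with $q\ge p+6$.  A subarc $\alpha$ of $G$
is a \emph{run over $[p,q]$} if $\varphi$ maps its two ends to points
with $x$-coordinates $p$ and $q$, and the points of $\alpha$ that
$\varphi$ maps into $[p+2,q-2]\times\R$ form a single subarc
$\alpha^\circ$.  For every integer $\xi\in[p+3,q-3]$, the arc
$\psi(\alpha)$ crosses the line $x=\xi$ an odd number of times.  For
runs $\alpha$ and $\beta$ with disjoint interiors, we write
$\alpha\prec_\xi\beta$ if the highest point of $\psi(\alpha)$ on this
line is lower than the highest point of $\psi(\beta)$ on it.  For a
fixed $\xi$, this is a linear order on every family of runs over
$[p,q]$ with disjoint interiors.

\begin{lemma}
  \label{lem:order}
  Let $\alpha$ and $\beta$ be runs over $[p,q]$ with disjoint
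  interiors.  Whether $\alpha\prec_\xi\beta$ holds does not depend on
  the integer $\xi\in[p+3,q-3]$.
\end{lemma}
\begin{proof}
  Move a point $u$ along $\psi(\alpha^\circ)$ and count the crossings
  of $\psi(\beta)$ with the vertical ray going up from $u$.  The
  parity of this number can change only if $u$ meets $\psi(\beta)$ or
  if the ray sweeps over an end of $\psi(\beta)$.  The former is
  impossible as $\psi$ is injective.  The latter is impossible as the
  $x$-coordinate of $u$ stays in $(p+1,q-1)$, whereas the ends of
  $\psi(\beta)$ have $x$-coordinates less than $p+1$ and greater than
  $q-1$.  Hence the parity is a constant $\pi(\alpha,\beta)$.  Define
  $\pi(\beta,\alpha)$ in the same way.

  If $\beta\prec_\xi\alpha$, then the highest point of $\psi(\alpha)$
  on the line $x=\xi$ shows that $\pi(\alpha,\beta)=0$.  If
  $\alpha\prec_\xi\beta$, we get $\pi(\beta,\alpha)=0$ by symmetry.
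  In this case the lowest point of $\psi(\alpha\cup\beta)$ on the line
  cannot belong to $\psi(\beta)$, as it would have an odd number of
  points of $\psi(\alpha)$ above it.  So it belongs to $\psi(\alpha)$,
  which gives $\pi(\alpha,\beta)=1$.  Thus $\alpha\prec_\xi\beta$
  holds if and only if $\pi(\alpha,\beta)=1$.
\end{proof}

\subsection{The Reduction}

We reduce from \textsc{3-Sat}.  Let $C_1,\dots,C_m$ be clauses with
three literal occurrences each, and assume that no clause contains two
complementary literals.  A \emph{conflict} is a pair of occurrences of
complementary literals.  We number the conflicts $1,\dots,Z$.  The
formula is satisfiable if and only if one can select at least one
occurrence in every clause without selecting both members of a
conflict.

Every clause $C_i$ gets four \emph{strands} $s_{i,0}$, $s_{i,1}$,
$s_{i,2}$, $s_{i,3}$.  We associate its three occurrences with the
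ordered pairs
\[
  (s_{i,1},s_{i,2}),\qquad (s_{i,2},s_{i,3}),\qquad (s_{i,3},s_{i,1}).
\]
A linear order $<$ of the strands \emph{selects} the occurrence with
pair $(a,b)$ if $a<b$.  As linear orders are acyclic, at least one
occurrence of every clause is selected.  On the other hand, the order
$s_{i,1}<s_{i,3}<s_{i,2}$ selects only the first occurrence of $C_i$,
and by symmetry each of the other two can be made the only selected
one.

Geometrically, a strand is a polygonal path from $(0,0)$ to $(B,0)$,
where $B=16Z+6$.  We start with all strands lying on the $x$-axis.
Conflict $z$ owns the \emph{zone} $[X,X+10]$ with $X=16z-10$.  In each
zone, every strand is folded: it runs from $X$ to $X+10$, returns to
$X$, and runs to $X+10$ again.  For a strand $s$, we call these three
parts its \emph{passes} $s^1$, $s^2$, $s^3$ in the zone.  Outside the
zones, strands simply run to the right.

Next we add bumps.  For an integer $\xi$, let $h_\xi$ be the
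continuous function that is $1$ on $[\xi-1,\xi+1]$, is $0$ outside
$[\xi-2,\xi+2]$, and is linear in between.  To \emph{raise} or
\emph{lower} a pass \emph{at $\xi$} means to add $h_\xi(x)$ to its
$y$-coordinate or to subtract it, respectively.  Suppose that conflict
$z$ consists of an occurrence in $C_i$ with pair $(a,b)$ and an
occurrence in $C_j$ with pair $(c,d)$, where $i<j$.  In the zone of
$z$, we
\begin{itemize}
\item lower $d^1$ and raise $a^3$ at $X+3$, and
\item lower $b^3$ and raise $c^1$ at $X+7$.
\end{itemize}

The \emph{leg} of $C_i$ is the polygonal path that traverses $s_{i,0}$
forwards, $s_{i,1}$ backwards, $s_{i,2}$ forwards, and $s_{i,3}$
backwards.  The curve $\varphi$ starts at the origin and, for
$i=1,\dots,m$, follows the leg of $C_i$ to its end and then retraces
it.  We can read $\varphi$ as a polygon or as a polygonal path.  It
has $O(m(Z+1))$ vertices, all in $\{0,\dots,B\}\times\{-1,0,1\}$.

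\begin{theorem}
  \label{thm:hardness}
  It is NP-hard to distinguish polygons $\varphi$ with
  $\dist(\varphi)\le 1/2$ from polygons with $\dist(\varphi)\ge 1$,
  even if all $x$-coordinates are polynomially bounded integers and
  all $y$-coordinates are in $\{-1,0,1\}$.  The same holds for
  polygonal paths.
\end{theorem}
\begin{proof}
  We show that $\dist(\varphi)<1$ implies that the formula is
  satisfiable, and that satisfiability implies $\dist(\varphi)\le1/2$.

  Assume $\dist(\varphi)<1$ and choose an embedding $\psi$ in general
  position with $\|\varphi-\psi\|<1$.  We identify each strand with
  the subarc of $G$ that traverses it first.  The strands are runs
  over $[0,B]$ with disjoint interiors.  By Lemma~\ref{lem:order},
  they have the same order $<$ on all lines $x=\xi$ with
  $\xi\in\{3,\dots,B-3\}$.  It suffices to show that $<$ does not
  select both members of a conflict.

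  Consider a conflict with pairs $(a,b)$ and $(c,d)$ and with zone
  $[X,X+10]$.  The passes in this zone are runs over $[X,X+10]$, so
  the orders $\prec_{X+3}$ and $\prec_{X+7}$ agree on them.  Call this
  order $\prec$.  The points of $\psi(d^1)$ on the line $x=X+3$ come
  from points that $\varphi$ maps to $[X+2,X+4]\times\{-1\}$, so they
  lie below the $x$-axis.  Likewise, the points of $\psi(a^3)$ on this
  line lie above it.  Together with the same argument at $X+7$, this
  gives
  \begin{equation}
    \label{eq:forced}
    d^1\prec a^3\qquad\text{and}\qquad b^3\prec c^1.
  \end{equation}
  Extend every first pass backwards along its strand to $x=X-6$.  This
  yields runs over $[X-6,X+10]$.  Under $\psi$, each of them contains
  all points of its strand on the line $x=X-3$, and it has the same
  points on the line $x=X+3$ as the pass itself.  By
  Lemma~\ref{lem:order}, the first passes are thus ordered by $\prec$
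  as their strands are ordered by $<$.  Extending the third passes
  forwards to $x=X+16$ and using the lines $x=X+13$ and $x=X+7$ shows
  the same for the third passes.  If both $a<b$ and $c<d$, we
  therefore get
  \[
    d^1\prec a^3\prec b^3\prec c^1\prec d^1,
  \]
  a contradiction.  Hence the formula is satisfiable.

  Conversely, take a satisfying assignment.  For every clause $C_i$,
  order $s_{i,1},s_{i,2},s_{i,3}$ such that exactly one occurrence is
  selected and its literal is true.  Insert $s_{i,0}$ directly next to
  $s_{i,1}$, on the side that does not contain $s_{i,2}$.  Concatenate
  these orders for $i=1,\dots,m$.  The resulting order $<$ does not
  select both members of any conflict.  We construct an embedding that
  stacks the strands from bottom to top in this order.  For the moment
  we ignore the bumps, and all displacements are arbitrarily small.

  Consider a zone, with $a,b,c,d$ as above.  Since $i<j$, both $a$ and
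  $b$ precede both $c$ and $d$.  Split the strands into three
  \emph{ribbons}: those before $a$, those from $a$ to $d$ inclusive,
  and those after $d$.  We keep the ribbons above one another and fold
  each of them as a whole.  That is, the passes of a ribbon
  $t_1<\dots<t_r$ appear from bottom to top as
  \[
    t_1^1,\dots,t_r^1,\quad t_r^2,\dots,t_1^2,\quad t_1^3,\dots,t_r^3.
  \]
  The turns of a ribbon are nested at both ends of the zone, so there
  are no crossings, and the strands enter and leave the zone in the
  order $<$.  This stacking satisfies~\eqref{eq:forced}.  Indeed,
  $d^1$ is below $a^3$ because $a$ and $d$ are in the same ribbon.
  Moreover, we have $b<a$ or $d<c$.  In either case $b$ is in a lower
  ribbon than $c$, so $b^3$ is below $c^1$.

  Now we take the bumps into account.  Shift $d^1$ and all passes
  below it down by $h_{X+3}(x)/2$, and shift all other passes up by
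  $h_{X+3}(x)/2$.  This preserves the stacking.  The lowered pass
  $d^1$ moves down and the raised pass $a^3$ moves up, so the error of
  every pass is $h_{X+3}(x)/2\le1/2$.  We proceed in the same way at
  $X+7$, with $b^3$ in place of $d^1$.  The two shifts affect disjoint
  open intervals.

  It remains to join the strands.  Just to the right of $x=B$, connect
  $s_{i,0}$ to $s_{i,1}$ and $s_{i,2}$ to $s_{i,3}$.  These
  connections do not cross, because $s_{i,0}$ and $s_{i,1}$ are
  consecutive.  Just to the left of $x=0$, connect $s_{i,1}$ to
  $s_{i,2}$.  The left end of $s_{i,0}$ is not enclosed by any of
  these connections.  We can thus join the left ends of
  $s_{1,0},\dots,s_{m,0}$ to a common point near the origin.  The
  result is an embedded tree that consists of the $m$ legs, and they
  leave the common point in the order $1,\dots,m$.  The boundary of a
  thin neighborhood of this tree is a simple polygon that goes out and
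  back along each leg in turn.  Its distance to $\varphi$ exceeds
  $1/2$ by an arbitrarily small amount at most.  For the polygonal
  path, we remove a short piece near the origin.  Hence
  $\dist(\varphi)\le1/2$.
\end{proof}

The many overlaps in the construction are not the source of the
hardness.

\begin{corollary}
  \label{cor:inapproximable}
  For every constant $\rho<2$, it is NP-hard to approximate
  $\dist(\varphi)$ within a factor of $\rho$, even for polygons in
  which no three vertices are collinear.
\end{corollary}
\begin{proof}
  Moving every vertex by at most $\eta$ changes $\dist(\varphi)$ by at
  most $\eta$.  Choose a constant $\eta>0$ with
  $\rho(1/2+\eta)<1-\eta$ and perturb the polygons of
  Theorem~\ref{thm:hardness} into general position.
\end{proof}

\subsubsection{Related Work}
\label{sec:related-hardness}

Godau~\cite{g-depgi-95} shows that it is NP-hard to decide whether a
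graph has a planar straight-line drawing with every vertex in a
prescribed disk.  L\"offler~\cite{l-ectip-11} proves a corresponding
result for simple polygons.  L\"offler and Meulemans~\cite{lm-das-17}
use the Fr\'echet distance, but require the simple curve to lie in a
given plane graph.  These problems restrict the shape of the edges,
whereas an edge in our setting can bend around other parts of the
drawing.

Prescribing the relative order of some objects is also what makes
constrained and ordered level planarity hard; see Br\"uckner and
Rutter~\cite{br-pclp-17} and Klemz and Rote~\cite{kr-olp-19}.  Our
bumps impose constraints of this kind.  The folds and legs allow us to
use them on a single curve.

\section{Approximating a Closest Embedding}
\label{sec:approximation}

We describe a test that, for a given $\eps>0$, either certifies
$\dist(\varphi)\ge\eps$ or finds an embedding at distance $O(n\eps)$.
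By scaling, we assume $\eps=1$ until the proof of
Theorem~\ref{thm:approximation}.

\subsection{Frames}

Consider a subdivision of a rectangle into triangles and strictly
convex quadrilaterals that meet side to side.  We call its vertices
\emph{pins}, its edges \emph{walls}, and its quadrilateral faces
\emph{cells}.  The subdivision is a \emph{frame of width $D$} for
$\varphi$ if it has the following properties.
\begin{compactenum}[(F1)]
\item Every vertex of $G$ is mapped into a cell, at distance more
  than~$3$ from all walls.
\item Every pin has distance more than~$1$ from $\varphi(G)$.
\item Every cell has diameter at most $D$.
\end{compactenum}
The triangles may be arbitrarily large.  This is what keeps the number
of faces independent of the coordinates.

\begin{lemma}
  \label{lem:frame}
  A frame of width $8000n$ with $O(n)$ faces can be computed in
  polynomial time.
\end{lemma}
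\begin{proof}
  Let $k=200n$ and $L=24k$.  For $(i,j)\in\mathbb Z^2$, define the set
  of \emph{candidates}
  \[
    P_{ij}=\{(iL+3a,\,jL+3b) : a,b\in\{0,\dots,k-1\}\}.
  \]
  Replace every point $(iL,jL)$ of the square grid by one of its
  candidates.  As each coordinate changes by less than $L/8$, we
  obtain a tiling of the plane by strictly convex quadrilaterals of
  diameter less than $\frac98\sqrt2L<8000n$.  For every vertex $v$ of
  $G$, mark a grid square containing $\varphi(v)$ and the eight
  squares around it.  The cells are the quadrilaterals that correspond
  to marked squares.  They cover all vertices, however we choose the
  candidates.  We only have to make this choice for the $O(n)$ corners
  of marked squares.

  For $r\ge1$, at most $(r+1)k$ points of $P_{ij}$ are within distance
  $r$ of a given line.  Indeed, by symmetry we may assume that its
  slope is in $[-1,1]$.  Its $r$-neighborhood then meets each of the
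  $k$ columns in an interval of length less than $3r$.  In particular,
  at most $2nk$ points of $P_{ij}$ violate~(F2).

  Let $P$ and $Q$ be the candidate sets of two adjacent grid points.
  A vertex $v$ \emph{blocks} the pair $(p,q)\in P\times Q$ if
  $\varphi(v)$ is within distance~$3$ of the segment $pq$.  All these
  segments have length between $7L/8$ and $1.14L$.  Thus $\varphi(v)$
  has distance at least $7L/16$ from one of the two sets, say from
  $P$.  If $v$ blocks $(p,q)$, then the distance of $q$ from the line
  through $p$ and $\varphi(v)$ is at most
  $3\cdot1.14L/(7L/16-3)<9$.  Hence $v$ blocks at most $10k^3$ pairs,
  and at most $10nk^3$ pairs are blocked in total.  Call a point of
  one of the two sets \emph{poor} for the other set if it is in more
  than $k^2/4$ blocked pairs.  Each of the two sets contains at most
  $40nk$ such points.

  We treat the corners in lexicographic order.  Every grid point has
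  two earlier and two later neighbors.  We choose a candidate that
  satisfies~(F2), is not poor for a later neighbor, and does not form
  a blocked pair with a candidate chosen for an earlier neighbor.  The
  number of excluded candidates is at most
  \[
    2nk+2\cdot40nk+2\cdot k^2/4<k^2,
  \]
  so such a candidate exists.  Every vertex now has distance more
  than~$3$ from the boundary of its cell.  Finally, enclose the cells
  in a large rectangle and triangulate the remaining area without
  adding pins.  The new walls do not enter the cells, so (F1) holds.
  The corners of the rectangle satisfy~(F2), as $\varphi(G)$ lies in
  the convex hull of the cells.
\end{proof}

\subsection{The Wall-Ordering Characterization}

Fix a frame.  By (F1) and (F2), every edge of the drawing meets every
wall at most once, and it does so transversally and at an interior
point of the wall.  A \emph{wall-ordering} specifies for every wall an
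order, along this wall, of the edges that cross it.  The \emph{piece}
of a face $F$ is the part $\varphi^{-1}(F)$ of $G$.  A wall-ordering
is \emph{planar} if every piece can be embedded in its face such that
its crossing points lie in the interiors of their walls in the
specified orders, and everything else lies in the interior of the
face.

\begin{theorem}
  \label{thm:characterization}
  Let $\varphi$ be a drawing with a frame of width $D$.  If
  $\dist(\varphi)<1$, then there is a planar wall-ordering.
  Conversely, from a planar wall-ordering one can compute in
  polynomial time an embedding $\psi$ with $\|\varphi-\psi\|\le D$.
\end{theorem}
\begin{proof}
  Assume $\dist(\varphi)<1$.  Among all embeddings $\psi$ with
  $\|\varphi-\psi\|<1$ that have no breakpoint on a wall, choose one
  with the fewest wall crossings.  By (F2), it avoids all pins.

  We claim that no edge crosses the same wall twice in succession.
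  Otherwise there is a subarc $[s,t]$ of an edge such that $\psi(s)$
  and $\psi(t)$ lie on a wall $w$ and the rest of $\psi([s,t])$ lies
  in the interior of one face.  This arc and the segment
  $\sigma=\psi(s)\psi(t)$ bound a disk $\Delta$ in that face.  Choose
  $\Delta$ minimal with respect to inclusion.  The points $\varphi(s)$
  and $\varphi(t)$ have distance less than~$1$ from $w$, and by
  convexity so has all of $\varphi([s,t])$.  Thus the boundary of
  $\Delta$, and hence $\Delta$ itself, lies in the $2$-neighborhood of
  $w$.  By (F1), $\psi$ maps no vertex into $\Delta$.  Any other part
  of $\psi(G)$ in $\Delta$ would therefore enter and leave through
  $\sigma$ and cut off a smaller disk.  It follows that $\sigma$ meets
  $\psi(G)$ only at its ends.

  Extend $[s,t]$ slightly to $[s',t']$ and replace $\psi$ on $[s',t']$
  by the linear interpolation between $\psi(s')$ and $\psi(t')$.  The
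  new segment runs close to $\sigma$ on the other side of $w$.  We
  thus obtain an embedding with two crossings fewer.  Since $\varphi$
  is linear on $[s',t']$, its distance to $\varphi$ is still less
  than~$1$.  This contradicts the choice of $\psi$ and proves the
  claim.

  Let $e$ be an edge and let $N$ be the open $1$-neighborhood of
  $\varphi(e)$.  The set $N$ is convex and contains no pin.  The walls
  thus meet $N$ in pairwise disjoint chords, which cut $N$ into
  regions whose adjacency graph is a tree.  Both $\varphi(e)$ and
  $\psi(e)$ define walks in this tree.  By (F1), the two walks have
  the same start and the same end.  Neither of them backtracks, so
  they are equal.  Hence $\psi(e)$ crosses the same walls in the same
  sequence as $\varphi(e)$.  The order of the crossings of $\psi$
  along the walls is therefore a planar wall-ordering.

  Conversely, let a planar wall-ordering be given.  Cut the edges at
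  the points that $\varphi$ maps to sides of cells.  Every resulting
  part either lies in a cell or runs through a sequence of triangles
  from one side of a cell to another.  We call a part of the latter
  kind a \emph{connection}.  Cells are small, so the main task is to
  route the connections.

  The \emph{sleeve} of a connection is obtained by gluing its
  triangles, in sequence, along the walls that it crosses.  With the
  shortest-path metric, the sleeve is a CAT(0)
  space~\cite[Theorem~II.11.1]{bh-msnpc-99}.  In such a space,
  shortest paths are unique, and the distance between two shortest
  paths, parameterized on $[0,1]$ with constant speed, is a convex
  function~\cite[Proposition~II.2.2]{bh-msnpc-99}.  The straight
  segment drawn by $\varphi$ is a shortest path in the sleeve.  Let
  $\gamma$ be the shortest path between the midpoints of the first and
  the last wall of the connection.  It can be computed in polynomial
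  time~\cite{hs-cmlp-94}, and it bends only at pins.  Corresponding
  ends of the two paths have distance at most $D/2$.  By convexity,
  $\gamma$ stays within distance $D/2$ of $\varphi$ throughout, in the
  sleeve and thus also in the plane.

  We show that these shortest paths respect the wall-ordering.  For
  every connection, choose a point of $\gamma$ on each of its walls,
  so that $\gamma$ is the polygonal path through these points.  On
  every wall, sort the chosen points and reassign them to the
  connections according to the wall-ordering.  Each connection becomes
  a polygonal path in its own sleeve, still between the same two
  midpoints.

  We claim that the total length does not increase.  It suffices to
  check this in a single triangle.  By continuity, we may assume that
  the points on its boundary are distinct and are not corners.  Call a
  perfect matching of these points by chords \emph{proper} if no chord
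  has both ends on the same side.  The connections form a proper
  matching before the reassignment.  Afterwards they form a
  crossing-free proper matching, since the wall-ordering is planar.
  There is only one crossing-free proper matching, because the numbers
  of points on the sides determine how many chords cut off each
  corner, and these chords must be nested.  Now suppose a proper
  matching has crossing chords $p_1p_3$ and $p_2p_4$.  Replacing them
  by $p_1p_2,p_3p_4$ or by $p_2p_3,p_4p_1$ makes it shorter.  One of
  the two results is proper, as otherwise three of the four points,
  including both ends of an original chord, would lie on one side.
  Hence the crossing-free proper matching is the shortest one, which
  proves the claim.

  No connection can become shorter than its shortest path $\gamma$.
  By the claim, every connection therefore keeps its length and is
  still drawn as $\gamma$.  Now move the points slightly along their
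  walls, so that they become distinct interior points in the specified
  order, and adjust the parameterizations slightly.  The chords in
  every triangle are then pairwise disjoint.  As we have a slack of
  $D/2$, polynomially many bits suffice to keep all connections within
  distance $D$ of $\varphi$.  On walls between two cells, place the
  crossing points anywhere in the specified order.  Finally, embed the
  piece of every cell in this cell, with the given boundary points.
  This is possible because the wall-ordering is planar, and it takes
  polynomial time using a planar embedding of the piece together with
  the boundary cycle.  By (F3), every point of such a piece is
  displaced by at most $D$.
\end{proof}

To find a planar wall-ordering, we use the following result of
Akitaya, Fulek, and T\'oth~\cite{aft-rweg-19}.  Let $H$ be a plane
graph, thickened to a disk for every vertex and a strip for every
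edge.  Let $G'\to H$ be a simplicial map, which may contract edges.
Then one can decide in polynomial time whether $G'$ has an embedding
in the thickening in which every vertex lies in its disk and every
edge either stays in its disk or passes once through its strip, and
through no other.  If so, one can compute the order of the edges in
every strip.

Let $H$ be the dual graph of the frame without the outer face.  Obtain
$G'$ by subdividing every edge of $G$ once in each face that it
traverses without ending there.  The disks correspond to the faces and
the strips correspond to the walls.  Thus the feasible edge orders in
the strips are exactly the planar wall-orderings.

\begin{theorem}
  \label{thm:approximation}
  Given a drawing $\varphi$ of a planar graph of size $n$ and a
  rational number $\eta>0$, one can compute an embedding $\psi$ with
  \[
    \|\varphi-\psi\|\le\max\{16000\,n\cdot\dist(\varphi),\ \eta\}
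  \]
  in time polynomial in the bit length of $\varphi$ and $\eta$.
\end{theorem}
\begin{proof}
  For $j=0,1,2,\dots$, let $\eps_j=2^j\eta/(8000n)$.  Scale $\varphi$
  by $1/\eps_j$, compute a frame by Lemma~\ref{lem:frame}, and test
  whether it has a planar wall-ordering.  Stop at the first $j$ for
  which it does.  By Theorem~\ref{thm:characterization}, this happens
  at the latest when $\eps_j>\dist(\varphi)$.  Placing a tiny
  embedding of $G$ near a point of $\varphi(G)$ shows that
  $\dist(\varphi)$ is at most the diameter of $\varphi(G)$.  The
  number of rounds is thus polynomial.

  After scaling back, Theorem~\ref{thm:characterization} yields an
  embedding at distance at most $8000n\eps_j$.  For $j=0$, this bound
  is $\eta$.  For $j>0$, the previous round has failed, so
  $\eps_j=2\eps_{j-1}\le2\dist(\varphi)$.
\end{proof}

\subsubsection{Related Work}
\label{sec:related-approx}

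Describing an embedding by independently embedded pieces that agree on
the edge order along every cut is a technique from clustered
planarity; see Lengauer~\cite{l-hpta-89} and Bl\"asius and
Rutter~\cite{br-npcp-16}.  There, and in the work on weak embeddings,
the cuts are determined by the input.  Here they have to be chosen
such that every close embedding can be made to respect them.
Rerouting segments along shortest paths after rounding goes back to
Greene and Yao~\cite{gy-frcg-86}, and shortest paths in sleeves are a
standard tool of homotopic routing~\cite{hs-cmlp-94}.

\section{Conclusion}

We have shown that the closest embedding problem is NP-hard, already
for a single polygonal curve, although distance zero can be recognized
in polynomial time.  Unless $\mathrm{P}=\mathrm{NP}$, no constant
approximation ratio below~$2$ is achievable, whereas a ratio of $O(n)$
is achievable for all planar graphs.

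We leave the gap between these two bounds open.  The factor $n$ is
lost only in Lemma~\ref{lem:frame}, where the pins have to avoid
bundles of up to $n$ closely spaced edges.  A better ratio would seem
to require a way to place pins inside such a bundle without knowing
the order of its edges.  We also do not know whether deciding
$\dist(\varphi)\le\eps$ is in NP.

\end{document}
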